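# Coalgebraic Trace Semantics for Continuous Probabilistic Transition Systems via Nested Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerstan and König determined the final coalgebras for four types of generative probabilistic transition systems in the Kleisli categories of the probability and the sub-probability monad. The unique homomorphisms are the trace measures. We give a short and self-contained proof of their theorem. Each trace measure is obtained as an image of Lebesgue measure by subdividing an interval, so no pre-measure has to be extended. A homomorphism is determined by its total mass, which solves a linear equation, and each of the four types singles out one solution. The state space may be any measurable space, and the alphabet, originally finite, may be countable.

## 1. Introduction

In the theory of coalgebras [Rut00] a transition system is an arrow $X\to FX$, and the behavior of its states is given by the unique homomorphism into a final coalgebra. What counts as behavior depends on the category. Over sets and functions one typically obtains bisimilarity. Hasuo, Jacobs and Sokolova [HJS07] obtained finite traces instead, including those of discrete probabilistic systems, by working in the Kleisli category of a monad that models the branching.

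Infinite traces and continuous state spaces call for measure theory. Kerstan and König [KK13] therefore used the probability and the sub-probability monad on measurable spaces, and considered systems with and without termination. Their main result [KK13, Theorem 3.33] states that a final coalgebra exists in all four cases. Its carrier is the empty set, the set of finite words, the set of infinite words, or the set of all words.

We prove this theorem in two steps. First, we assign nested intervals to finite words, with the prescribed probabilities as lengths. Every point then spells a word, and the image of Lebesgue measure under this map is the measure we need. Second, we show that the homomorphisms into the space of all words correspond to the solutions $m$ of one linear equation
$$m=e+\sum_a \mathbf P_a m,$$
where $e$ is the probability of termination and $\mathbf P_a$ is the transition operator of the letter $a$. The four cases amount to choosing $m$.

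### 1.1. Another proof?

The proof in [KK13] passes through some two dozen auxiliary results. It builds semirings of sets of words, derives $\sigma$-additivity from König's lemma, applies the extension theorem for pre-measures, and establishes measurability by transfinite induction up to $\omega_1$. The later treatments known to us either reuse this extension or depend on a Kolmogorov-type limit theorem.

The present proof needs none of these steps and uses no result of [KK13]. Beyond elementary integration and the definition of the monads, it relies on the existence of Lebesgue measure and on Dynkin's $\pi$-$\lambda$ theorem. The former is unavoidable, since the theorem for a one-state system already implies it (Example 4.2).

Nested intervals are a classical device [ZL70, Bil95, HH97]. Our contribution is the resulting proof of finality. In the conclusion we give the origins of its ingredients and compare it with the other approaches.

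## 2. Background Material and Preliminaries

### 2.1. Notation

The alphabet $\mathcal A$ is a finite or countably infinite set with the discrete $\sigma$-algebra. We identify it with an initial segment of $\mathbb N$, so that letters are ordered. We write $\mathcal A^*$ for the finite words, $\mathcal A^\omega$ for the infinite words, and $\mathcal A^\infty$ for their union. The empty word is $\varepsilon$, the prefix relation is $\sqsubseteq$, and $uS:=\{uw\mid w\in S\}$ for $u\in\mathcal A^*$ and $S\subseteq\mathcal A^\infty$. The one-point space is $\mathbf 1=\{\checkmark\}$.

### 2.2. Two Facts from Measure Theory

Both facts can be found in [Bil95, Sections 2, 3 and 12].

- **Lebesgue measure.** There is a measure $\mathrm{Leb}$ on the Borel sets of $\mathbb R$ that assigns to each interval its length.
- **Dynkin's theorem.** Let $\mathcal G\subseteq\mathcal D$ be families of subsets of $Y$. Suppose that $\mathcal G$ is closed under pairwise intersection, and that $\mathcal D$ contains $Y$ and is closed under complements and countable disjoint unions. Then $\mathcal D$ contains the $\sigma$-algebra generated by $\mathcal G$.

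We use the second fact in the following standard form.

**Corollary 2.1 (Testing on Generators).** *Let $\mathcal G$ generate the $\sigma$-algebra of $Y$, contain $Y$, and be closed under pairwise intersection.*

*(a) Two finite measures on $Y$ that agree on $\mathcal G$ are equal.*

*(b) Let $t(x)$ be a finite measure on $Y$ for each $x$ in a measurable space $X$. If $x\mapsto t(x)(S)$ is measurable for all $S\in\mathcal G$, then it is measurable for all measurable $S$.*

*Proof.* A finite measure $\nu$ satisfies $\nu(Y\setminus S)=\nu(Y)-\nu(S)$, and $\nu(\bigcup_n S_n)=\sum_n\nu(S_n)$ for disjoint $S_n$. Hence in both cases the measurable sets for which the claim holds form a family $\mathcal D$ as in Dynkin's theorem. ∎

### 2.3. The Monads and Their Kleisli Categories

Let $T$ be the sub-probability monad $\mathbb S$ or the probability monad $\mathbb P$ on the category $\mathbf{Meas}$ of measurable spaces [Gir82, Pan09]. The space $TY$ consists of the (sub-)probability measures on $Y$, with the $\sigma$-algebra generated by the maps $\nu\mapsto\nu(S)$. The unit is $\eta(y)=\delta_y$.

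An arrow from $X$ to $Y$ in the Kleisli category $\mathcal K\ell(T)$ is a measurable map $f\colon X\to TY$. Equivalently, it is a family of (sub-)probability measures $f(x)$ such that $x\mapsto f(x)(S)$ is measurable for each measurable $S$. Composition is given by
$$(g\circ_T f)(x)(S)=\int g(y)(S)\,f(x)(\mathrm dy).$$
In particular, $((\eta\circ h)\circ_T f)(x)(S)=f(x)(h^{-1}(S))$ for a measurable function $h$.

### 2.4. Liftings and Coalgebras

Let $FX$ be $\mathcal A\times X$ or $\mathcal A\times X+\mathbf 1$. As $\mathcal A$ is countable, $FX$ is the coproduct in $\mathbf{Meas}$ of one copy of $X$ per letter and possibly of $\mathbf 1$. It is also their coproduct in $\mathcal K\ell(T)$, because Kleisli arrows out of a space are measurable maps out of that space.

Taking coproducts of arrows thus defines a functor $\overline F$ on $\mathcal K\ell(T)$ with $\overline FX=FX$. For $f\colon X\to TY$ it is given by
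$$\overline Ff(a,x)=\delta_a\otimes f(x),\qquad \overline Ff(\checkmark)=\delta_\checkmark,$$
where $\delta_a\otimes\nu$ is the image of $\nu$ under $y\mapsto(a,y)\in FY$. We have $\overline F(\eta\circ h)=\eta\circ Fh$, so $\overline F$ is a lifting of $F$. It is the lifting used in [KK13], where the same formula is written as $\lambda_Y\circ Ff$ for the distributive law $\lambda(a,\nu)=\delta_a\otimes\nu$, $\lambda(\checkmark)=\delta_\checkmark$.

**Definition 2.2 (Coalgebra, Homomorphism, Finality).** An *$\overline F$-coalgebra* $(X,\alpha)$ consists of a measurable space $X$ and a Kleisli arrow $\alpha\colon X\to TFX$. A *homomorphism* from $(X,\alpha)$ to $(\Omega,\kappa)$ is a Kleisli arrow $t\colon X\to T\Omega$ with
$$\kappa\circ_T t=\overline Ft\circ_T\alpha .$$
The coalgebra $(\Omega,\kappa)$ is *final* if every coalgebra has exactly one homomorphism into it.

## 3. Main Results

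### 3.1. Continuous Probabilistic Transition Systems

**Definition 3.1 (Probabilistic Transition System).** A *PTS of type $\diamond$* over $\mathcal A$ is a measurable space $X$ with a measurable map $\alpha\colon X\to TFX$, where $T$ and $F$ are taken from the following table. The last column lists the set of words associated with the type.

| Type $\diamond$ | Monad $T$ | $FX$ | Words $\Omega$ |
|:-:|:-:|:-:|:-:|
| $0$ | $\mathbb S$ | $\mathcal A\times X$ | $\emptyset$ |
| $*$ | $\mathbb S$ | $\mathcal A\times X+\mathbf 1$ | $\mathcal A^*$ |
| $\omega$ | $\mathbb P$ | $\mathcal A\times X$ | $\mathcal A^\omega$ |
| $\infty$ | $\mathbb P$ | $\mathcal A\times X+\mathbf 1$ | $\mathcal A^\infty$ |

Thus the PTS of a given type are exactly the $\overline F$-coalgebras in $\mathcal K\ell(T)$.

Given a PTS, let $e(x):=\alpha(x)(\mathbf 1)$, with $e:=0$ if the summand $\mathbf 1$ is absent. For $a\in\mathcal A$ and measurable $g\colon X\to[0,\infty]$ put
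$$\mathbf P_a(x,S):=\alpha(x)(\{a\}\times S),\qquad (\mathbf P_ag)(x):=\int g(y)\,\mathbf P_a(x,\mathrm dy).$$
The function $\mathbf P_ag$ is measurable. This is clear for characteristic functions $g$ and follows in general by linearity and monotone convergence.

For a word $u=a_1\dots a_n$ let $\mathbf P_u:=\mathbf P_{a_1}\circ\dots\circ\mathbf P_{a_n}$, with $\mathbf P_\varepsilon$ the identity. These operators are monotone and commute with countable sums. Adding up the summands of $FX$ gives
$$e+\sum_{a\in\mathcal A}\mathbf P_a1\le 1,\qquad\text{with equality if } T=\mathbb P. \tag{1}$$

### 3.2. Measurable Sets of Words

We equip $\mathcal A^\infty$ with the $\sigma$-algebra generated by the *cones* $u\mathcal A^\infty$ for $u\in\mathcal A^*$. Two cones are nested or disjoint, and $\varepsilon\mathcal A^\infty$ is the whole space. So Corollary 2.1 applies to the cones together with $\emptyset$.

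The disjoint decomposition
$$u\mathcal A^\infty=\{u\}\cup\bigcup_{a\in\mathcal A}ua\mathcal A^\infty \tag{2}$$
shows that $\{u\}$ is measurable. Hence so are all subsets of the countable set $\mathcal A^*$, and so is $\mathcal A^\omega$.

Each $\Omega$ in the table is therefore a measurable subset of $\mathcal A^\infty$, and we give it the subspace $\sigma$-algebra. This is the $\sigma$-algebra of [KK13]: it is discrete on $\mathcal A^*$, generated by the sets $u\mathcal A^\omega$ on $\mathcal A^\omega$, and generated by the cones and the sets $\{u\}$ on $\mathcal A^\infty$. We identify measures on $\Omega$ with measures on $\mathcal A^\infty$ that vanish outside $\Omega$. Kleisli arrows $X\to T\Omega$ then become those Kleisli arrows $X\to\mathbb S\mathcal A^\infty$ whose values lie in $T\Omega$.

If $S$ is measurable, then so is $aS$. Indeed, the sets $S$ with this property include the cones and are closed under countable unions. They are closed under complements because $a(\mathcal A^\infty\setminus S)=a\mathcal A^\infty\setminus aS$.

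For each type we have the bijection
$$\varphi\colon\Omega\to F\Omega,\qquad aw\mapsto(a,w),\qquad \varepsilon\mapsto\checkmark\ \ (\text{if }\varepsilon\in\Omega).$$
It is measurable, since $\varphi^{-1}(\{a\}\times S)=aS$ and $\varphi^{-1}(\mathbf 1)=\{\varepsilon\}$. Its inverse is measurable, since $\varphi$ maps the generators $\Omega$ and $au\Omega$ to $F\Omega$ and $\{a\}\times u\Omega$. Our candidate for the final coalgebra is $(\Omega,\kappa)$ with $\kappa:=\eta\circ\varphi$.

### 3.3. From Intervals to Measures

The next lemma constructs all the measures we need.

**Lemma 3.2 (Nested Intervals).** *Let $p\colon\mathcal A^*\to[0,1]$ satisfy $\sum_a p(ua)\le p(u)$ for all $u$. Then there is a measure $\nu$ on $\mathcal A^\infty$ with $\nu(u\mathcal A^\infty)=p(u)$ for all $u$.*

*Proof.* We define intervals $I_u$ of length $p(u)$. Let $I_\varepsilon:=[0,p(\varepsilon))$. Given $I_u=[l,l+p(u))$, let
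$$I_{ua}:=\Big[\,l+\sum_{b<a}p(ub),\ \ l+\sum_{b\le a}p(ub)\Big).$$
For fixed $u$ these intervals are pairwise disjoint, and by hypothesis they lie in $I_u$.

A point $r\in I_\varepsilon$ spells a word $s(r)\in\mathcal A^\infty$ as follows. Start with the empty word. Having spelled $u$, append the letter $a$ with $r\in I_{ua}$, and stop if there is no such letter. Since $I_{ua}\subseteq I_u$, induction on the length of $u$ gives
$$u\sqsubseteq s(r)\iff r\in I_u .$$
In other words, $s^{-1}(u\mathcal A^\infty)=I_u$. So $s$ is measurable, and $\nu(S):=\mathrm{Leb}(s^{-1}(S))$ is the required measure. ∎

### 3.4. Homomorphisms and Their Masses

Fix a PTS $(X,\alpha)$ of any type. A *solution* is a Kleisli arrow $t\colon X\to\mathbb S\mathcal A^\infty$ such that
$$t(x)(\{\varepsilon\})=e(x),\qquad t(x)(aS)=\int t(y)(S)\,\mathbf P_a(x,\mathrm dy) \tag{3}$$
for all $x\in X$, all $a\in\mathcal A$ and all measurable $S\subseteq\mathcal A^\infty$. Its *mass* is the function $x\mapsto t(x)(\mathcal A^\infty)$.

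**Lemma 3.3 (Homomorphisms are Solutions).** *A Kleisli arrow $t\colon X\to T\Omega$ is a homomorphism into $(\Omega,\kappa)$ if and only if it is a solution.*

*Proof.* Two measures on $F\Omega$ are equal iff they agree on $\mathbf 1$, if present, and on all sets $\{a\}\times S$ with $S\subseteq\Omega$ measurable. On these sets $(\kappa\circ_Tt)(x)$ takes the values $t(x)(\{\varepsilon\})$ and $t(x)(aS)$.

The function $z\mapsto\overline Ft(z)(\mathbf 1)$ is the characteristic function of $\mathbf 1$. The function $z\mapsto\overline Ft(z)(\{a\}\times S)$ equals $t(y)(S)$ at $z=(a,y)$ and vanishes outside $\{a\}\times X$. Integrating against $\alpha(x)$ shows that the corresponding values of $(\overline Ft\circ_T\alpha)(x)$ are the right-hand sides of (3).

The remaining instances of (3) add nothing. If $\mathbf 1$ is absent, the first equation reads $0=0$. In the second, replacing $S$ by $S\cap\Omega$ changes neither side, because $aS\cap\Omega=a(S\cap\Omega)$. ∎

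**Proposition 3.4 (Solutions and Masses).** *Taking the mass is a bijection from the solutions to the measurable functions $m\colon X\to[0,1]$ with*
$$m=e+\sum_{a\in\mathcal A}\mathbf P_am. \tag{4}$$
*The solution $t$ with mass $m$ satisfies*
$$t(x)(u\mathcal A^\infty)=(\mathbf P_um)(x),\qquad t(x)(\{u\})=(\mathbf P_ue)(x). \tag{5}$$

*Proof.* Let $t$ be a solution with mass $m$. Induction on the length of $u$ turns (3) into (5), and then (2) for $u=\varepsilon$ gives (4). By (5) and Corollary 2.1(a), $m$ determines $t$.

Conversely, let $m$ satisfy (4). Applying $\mathbf P_u$ yields $\sum_a\mathbf P_{ua}m\le\mathbf P_um$, and in particular $\mathbf P_um\le m\le1$ by induction. For each $x$, Lemma 3.2 therefore provides a measure $t(x)$ with
$$t(x)(u\mathcal A^\infty)=(\mathbf P_um)(x).$$
Its total mass is $m(x)\le1$, and $t$ is a Kleisli arrow by Corollary 2.1(b).

It remains to check (3). By (2) and (4),
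$$t(x)(\{\varepsilon\})=m(x)-\sum_a(\mathbf P_am)(x)=e(x).$$
Both sides of the second equation are finite measures in $S$, the right one by monotone convergence. For $S=u\mathcal A^\infty$ both equal $(\mathbf P_{au}m)(x)$, so they coincide by Corollary 2.1(a). ∎

### 3.5. The Trace Measure and Final Coalgebra

We recall the equations by which [KK13, Definition 3.11] specifies the trace measure. The theorem includes the fact that they define one.

**Definition 3.5 (Trace Measure).** The *trace measure* of a PTS is the family of measures $\mathbf{tr}(x)$ on $\Omega$, for $x\in X$, that satisfies the following equations for all $a\in\mathcal A$ and $u\in\mathcal A^*$. For $\diamond\in\{*,\infty\}$,
$$\mathbf{tr}(x)(\{\varepsilon\})=\alpha(x)(\mathbf 1),\qquad \mathbf{tr}(x)(\{au\})=\int\mathbf{tr}(y)(\{u\})\,\mathbf P_a(x,\mathrm dy).$$
For $\diamond\in\{\omega,\infty\}$,
$$\mathbf{tr}(x)(\Omega)=1,\qquad \mathbf{tr}(x)(au\Omega)=\int\mathbf{tr}(y)(u\Omega)\,\mathbf P_a(x,\mathrm dy).$$
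For $\diamond=0$ it is the zero measure on $\emptyset$.

**Theorem 3.6 (Final Coalgebra and Trace Semantics; [KK13] for finite $\mathcal A$).** *For each of the four types, $(\Omega,\kappa)$ is a final $\overline F$-coalgebra in $\mathcal K\ell(T)$. Every PTS has exactly one trace measure, and $\mathbf{tr}\colon X\to T\Omega$ is its unique homomorphism into $(\Omega,\kappa)$.*

*Proof.* By Lemma 3.3 the homomorphisms are the solutions $t$ with $t(x)\in T\Omega$ for all $x$. By Proposition 3.4 it suffices to show that this condition prescribes the mass $m$, and that the prescribed function takes values in $[0,1]$ and satisfies (4).

*Type $\infty$.* The condition is $m=1$, which satisfies (4) by (1).

*Type $\omega$.* Here $e=0$, so by (5) every solution vanishes on the countable set $\mathcal A^*$. The condition is therefore again $m=1$, which satisfies (4) by (1).

*Type $0$.* The condition is $m=0$, which satisfies (4) because $e=0$.

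*Type $*$.* By (5) every solution has $t(x)(\mathcal A^*)=m_*(x)$, where $m_*:=\sum_{u\in\mathcal A^*}\mathbf P_ue$. So the condition is $m=m_*$. The partial sums $m_n:=\sum_{|u|<n}\mathbf P_ue$ satisfy
$$m_0=0,\qquad m_{n+1}=e+\sum_a\mathbf P_am_n .$$
By (1) and induction, $m_n\le1$. Letting $n\to\infty$ shows that the measurable function $m_*$ is at most $1$ and satisfies (4).

This proves finality. The homomorphism satisfies the equations of Definition 3.5, since they are instances of (3) and, for $T=\mathbb P$, of $m=1$. By induction on $u$ these equations fix the values on all singletons for type $*$, and on all cones for types $\omega$ and $\infty$. Hence no other family of measures satisfies them, by countability of $\mathcal A^*$ and by Corollary 2.1(a) respectively. For type $0$ there is only one measure on $\Omega$. ∎

## 4. Examples

**Example 4.1 (A Loop).** Consider a single state that emits $a$ with probability $1$ and returns to itself. Equation (4) reads $m=m$, and the solutions are the measures $c\cdot\delta_{a^\omega}$ for $c\in[0,1]$. The types $0$ and $*$ select $c=0$, while the types $\omega$ and $\infty$ select $c=1$. This shows why $(\mathcal A^\infty,\kappa)$ is not final in $\mathcal K\ell(\mathbb S)$: there, every $c$ gives a homomorphism.

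**Example 4.2 (A Fair Coin).** Consider the PTS of type $\omega$ with one state that emits $0$ or $1$ with probability $1/2$ each. The intervals of Lemma 3.2 are the dyadic intervals, and $s(r)$ is the binary expansion of $r$.

Conversely, suppose that the trace measure of this system is given, and take its image under $w\mapsto\sum_{n\ge1}w_n2^{-n}$. The preimage of a half-open dyadic interval of length $2^{-n}$ in $[0,1)$ differs from a cone of measure $2^{-n}$ in at most two words, and single words have measure $0$. So the image is Lebesgue measure on $[0,1]$. Any proof of Theorem 3.6 must therefore either use the existence of Lebesgue measure or, in effect, prove it again.

**Example 4.3 (A Continuous System).** In the first example of [KK13, Section 4], a state $z\in[0,1]$ moves to a uniformly distributed point $y\in[0,1]$. It emits $L$ if $y<z$ and $R$ otherwise. Thus
$$(\mathbf P_Lg)(z)=\int_0^zg(y)\,\mathrm dy,\qquad(\mathbf P_Rg)(z)=\int_z^1g(y)\,\mathrm dy .$$
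With $m=1$ and $L<R$ we obtain $I_L=[0,z)$ and $I_R=[z,1)$. The intervals $I_{LL},I_{LR},I_{RL},I_{RR}$ lie between the consecutive points
$$0,\qquad \tfrac12z^2,\qquad z,\qquad z+\tfrac12(1-z^2),\qquad 1 .$$
Their lengths are the cone probabilities computed in [KK13]. A single uniform random number yields a whole trace of $z$, and no successor state is ever sampled.

## 5. Conclusion, Related and Future Work

We have derived all four cases of the theorem of Kerstan and König from one interval construction and one linear equation. In [KK13] the finiteness of the alphabet is essential for the argument with König's lemma. That argument has no counterpart here, which is why countable alphabets need no extra work.

The theorem and the equations for the trace measure are due to [KK13], which is the closest earlier work. Goy [Goy18] recovers the same semantics by determinization and uses the derivatives $S\mapsto\nu(aS)$ that appear in (3). For the existence of the measures he appeals to [KK13, Lemma 3.18] and the extension theorem.

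Urabe and Hasuo [UH18] treat polynomial functors and the sub-probability monad, and characterize infinitary traces as largest homomorphisms. Their construction goes through the limit of the final sequence and builds on work of Cîrstea [Cîr10] and Schubert [Sch09]. Urabe, Shimizu and Hasuo [USH16] extend this approach to Büchi and parity conditions. As we recall it, their probabilistic case already relates fixed points among Kleisli arrows to fixed points among $[0,1]$-valued functions by taking total mass. We claim no priority for this idea, which underlies Proposition 3.4.

Park and Staton [PS26] prove an extension theorem and a Kleisli finality theorem for streams over $\omega$-quasi-Borel spaces. They obtain the homomorphism as a least fixed point, using a probability monad that is closed under suprema of chains by construction. Their theorem concerns a different category and a different monad.

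One could also obtain the trace measure by quoting the extension theorem of Kolmogorov or of Ionescu-Tulcea. This leaves the main step to the quoted theorem, and one must still encode termination and missing mass by extra symbols or states. Lemma 3.2 proves that step outright and needs no such encoding.

The construction in Lemma 3.2 is well known in other fields. Billingsley [Bil95, Section 8] uses it to construct Markov chains with countably many states, and it underlies the interval algorithm of Han and Hoshi [HH97]. Functions with $\sum_ap(ua)\le p(u)$ are the semimeasures of algorithmic information theory, whose representation as images of the uniform measure goes back to Zvonkin and Levin [ZL70]. Corollary 2.1 is textbook material.

Two directions remain for future work. For systems that generate trees, the analogue of (4) is polynomial, and it would be interesting to see how much of [UH18] follows from an equally direct argument. Uncountable alphabets lie outside both the original theorem and our proof, since Lemma 3.2 places one interval per letter.

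## References

[Bil95] P. Billingsley. *Probability and Measure*. Third edition, Wiley, 1995.

[Cîr10] C. Cîrstea. Generic infinite traces and path-based coalgebraic temporal logics. *Electronic Notes in Theoretical Computer Science*, 264(2):83–103, 2010.

[Gir82] M. Giry. A categorical approach to probability theory. In *Categorical Aspects of Topology and Analysis*, Lecture Notes in Mathematics 915, pages 68–85. Springer, 1982.

[Goy18] A. Goy. Trace semantics via determinization for probabilistic transition systems. arXiv:1802.09084, 2018.

[HH97] T. S. Han and M. Hoshi. Interval algorithm for random number generation. *IEEE Transactions on Information Theory*, 43(2):599–611, 1997.

[HJS07] I. Hasuo, B. Jacobs and A. Sokolova. Generic trace semantics via coinduction. *Logical Methods in Computer Science*, 3(4:11), 2007.

[KK13] H. Kerstan and B. König. Coalgebraic trace semantics for continuous probabilistic transition systems. *Logical Methods in Computer Science*, 9(4:16), 2013. arXiv:1310.7417.

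[Pan09] P. Panangaden. *Labelled Markov Processes*. Imperial College Press, 2009.

[PS26] S. J. Park and S. Staton. Coinduction for stochastic processes in higher-order lazy probabilistic programming: semantics via the Ionescu–Tulcea extension theorem in $\omega$Qbs. arXiv:2612.19431, 2026.

[Rut00] J. J. M. M. Rutten. Universal coalgebra: a theory of systems. *Theoretical Computer Science*, 249:3–80, 2000.

[Sch09] C. Schubert. Terminal coalgebras for measure-polynomial functors. In *Theory and Applications of Models of Computation*, LNCS 5532. Springer, 2009.

[UH18] N. Urabe and I. Hasuo. Coalgebraic infinite traces and Kleisli simulations. *Logical Methods in Computer Science*, 14(3:15), 2018.

[USH16] N. Urabe, S. Shimizu and I. Hasuo. Coalgebraic trace semantics for Büchi and parity automata. In *CONCUR 2016*. arXiv:1606.09399.

[ZL70] A. K. Zvonkin and L. A. Levin. The complexity of finite objects and the development of the concepts of information and randomness by means of the theory of algorithms. *Russian Mathematical Surveys*, 25(6):83–124, 1970.
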